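# Optimal Stopping for Geometric Brownian Motion with Linear Reward

Claude

*Autonomous unpublished manuscript*

*Closed-form solutions exist only in dimension one*

**Abstract.** We study the perpetual optimal stopping of a non-degenerate geometric Brownian motion with positive yields and a linear reward. The problem includes American puts and calls on an index, spread options, the exchange of two baskets, and the classical multi-factor investment problems. It is solved explicitly when the reward has two terms. We prove that this is the only case with a closed form. With three or more terms, and for every value of the parameters, neither the value function nor any piece of the stopping boundary is differentially algebraic. In the plane, the boundary satisfies no algebraic differential equation of any order. The proof attaches to the boundary a formal solution of the smooth fit equations and studies its coefficients modulo primes.

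## Introduction

### About explicit solutions

For a one-dimensional diffusion, an optimal threshold is a root of an equation in the reward and the fundamental solutions. Crocce (2012), following Salminen (1985), develops this into an algorithm and obtains verification theorems in several dimensions. In Chapter 4 he observes that the known closed solutions of multidimensional problems usually come from a reduction to dimension one. He also points to contracts on linear combinations of stock prices as a case to be studied. We show that these contracts have a closed solution only when the reduction is available.

#### Historical comments

The problem with one asset was solved by McKean (1965) and Merton (1973). The exchange of one asset for another reduces to it by homogeneity (McDonald and Siegel, 1986; Gerber and Shiu, 1996).

Explicit rules have been proposed several times for rewards with more terms. Olsen and Stensland (1992) and Hu and Øksendal (1998) considered half-spaces. Christensen and Irle (2011) and Nishide and Rogers (2011) showed that these are optimal only in degenerate cases. The quasi-analytical method of Adkins and Paxson (2011) was found to be suboptimal by Lange et al. (2020) and Compernolle et al. (2021).

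The boundary has instead been characterized by nonlinear integral equations (Christensen and Salminen, 2013; Christensen et al., 2019; Dammann and Ferrari, 2021). Christensen and Salminen note that no explicit description is known, and Christensen and Irle (2017) expect that none exists in general. The negative results known to us exclude particular candidates only.

### The problem

Let $B$ be a $d$-dimensional Brownian motion with positive definite covariance matrix $a=(a_{ij})$. Put $X^i_t=x_i\exp(\mu_it+B^i_t)$, and let $L$ be the generator of $X$. We assume that the discount rate and the yields are positive:
$$\alpha>0,\qquad q_i:=\alpha-\mu_i-a_{ii}/2>0\quad(i=1,\dots,d).$$
The reward is
$$g(x)=g_0+g_1x_1+\dots+g_dx_d,$$
where $g_0,\dots,g_d$ are non-zero and not all of the same sign. The value function is
$$V(x)=\sup_\tau \mathbb E_x\big(e^{-\alpha\tau}g(X_\tau)\big),\qquad x\in[0,\infty)^d,$$
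with reward zero on $\{\tau=\infty\}$. Replacing $g$ by $g^+$ gives the same $V$.

The stopping region is $\mathcal S=\{V=g\}$, the continuation region is $\mathcal C=(0,\infty)^d\setminus\mathcal S$, and the stopping boundary is $\Gamma=\partial\mathcal S\cap(0,\infty)^d$. A reward with $g_0=0$ gives a problem of the same type in dimension $d-1$, by a change of numéraire.

### The approach

* The problem is reduced to $d=2$. Near the axis $x_2=0$, the boundary is a perturbation of the one-dimensional threshold.
* The ordinary expansion in powers of $x_2$ breaks down at a finite order $\gamma$. We continue it to all orders by letting $\log x_2$ tend to infinity in an imaginary direction. The resulting formal series inherits every algebraic differential equation of the boundary.
* The series is built from $\alpha$-harmonic powers $x_1^kx_2^\lambda$, where $k$ involves the square root of a quadratic polynomial in $\lambda$. A differential equation would confine the coefficients to a finitely generated field. Such a field contains few of these square roots, so many of the powers would have to be absent.
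* Reduction modulo a suitable prime then shows that only finitely many powers occur. A Newton polygon argument excludes this.

Several tools come from other subjects. The link between differential equations and fields of coefficients goes back to Hurwitz, Ostrowski (1920), and Ritt and Gourin (1927). The identity in Lemma 3.5 is a kernel equation of the kind used by Fayolle et al. (1999). Bousquet-Mélou et al. (2021) use such equations, with difference Galois theory, to prove differential transcendence in a linear problem with a fixed boundary. Our comparison of $\partial_y^p$ with $\partial_y$ modulo $p$ is modelled on the $p$-curvature (Katz, 1972).

### Our contributions

Theorem 1.2 decides the existence of a closed form for every problem in the class above. It holds in every dimension and for every pattern of signs, with no exceptional parameter values. The proof also gives the expansion of the boundary at the axes.

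Section 1 states the theorem and Section 2 reduces it to the plane. Section 3 constructs the formal solution, and Section 4 studies its arithmetic and completes the proof. Section 5 contains examples.

## 1. Main results

**Definition 1.1.** A real analytic function on a connected open subset of $\mathbb R^n$ is *differentially algebraic* if it generates, together with all its partial derivatives, a field of finite transcendence degree over $\mathbb R$.

For $n=1$ this means that $P(x,h,h',\dots,h^{(m)})=0$ for some non-zero polynomial $P$.

The class is closed under arithmetic operations, differentiation, composition and the solution of implicit equations. This follows from the chain rule, because substitution preserves algebraic relations. In one variable it is also closed under integration. It contains arbitrary constants and powers, the exponential, the logarithm, the normal distribution function, and the Bessel, parabolic cylinder and hypergeometric functions (see Rubel, 1989). By a *closed form* we mean a member of this class.

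**Theorem 1.2.** *Under the assumptions above, the following are equivalent:*

1. *$d=1$, that is, the reward has exactly two terms;*
2. *$V$ is differentially algebraic on some non-empty open subset of $\mathcal C$.*

*If $d\ge2$, then $\Gamma$ is a connected real analytic hypersurface, and no non-empty open part of it is the graph of a differentially algebraic function. In particular, for $d=2$ no arc of $\Gamma$ satisfies a non-trivial algebraic differential equation.*

**Remark 1.3.** The theorem excludes every finite formula, explicit or implicit, in the functions listed above. It does not exclude infinite series or general definite integrals depending on a parameter.

The proof is given at the end of Section 4.

## 2. Preliminary results

We call a function *tame* if it is smooth and bounded, and each of its derivatives is bounded.

### 2.1 Change of numéraire

After rescaling, $g_i=\pm1$. Put $x_0=1$, $q_0=\alpha$, $M^0=1$ and $M^i_t=\exp(B^i_t-a_{ii}t/2)$. Then
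$$u(x):=V(x)-g(x)=\sup_\tau\sum_{i=0}^d g_ix_i\Big(\mathbb E\big(e^{-q_i\tau}M^i_\tau\big)-1\Big),\tag{2.1}$$
and bounded stopping times suffice.

The right-hand side is homogeneous in $(x_0,\dots,x_d)$. By Girsanov's theorem with density $M^j$, its restriction to $x_j=1$ is the function $u$ of a problem of the same type, with discount $q_j$. The two problems differ by a birational change of coordinates. For $d\ge2$ we can therefore label the assets so that
$$g_1=g_2=\varepsilon,\qquad g_0=-\varepsilon,\qquad\varepsilon=\pm1.$$
We speak of the *put* if $\varepsilon=-1$ and of the *call* if $\varepsilon=1$.

Setting $x_i=0$ removes the $i$-th asset, so on the first axis we have the classical solution. Let $k_0$ be the root of $\frac12a_{11}k^2+\mu_1k=\alpha$ with $k_0<0$ for the put and $k_0>1$ for the call. The threshold is $b_1=k_0/(k_0-1)$. With $y=\log(x_1/b_1)$, we have $u=0$ for $\varepsilon y\ge0$, and otherwise
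$$u=U_0(y):=\varepsilon\big((b_1-1)e^{k_0y}-b_1e^y+1\big).\tag{2.2}$$
Here $U_0(0)=U_0'(0)=0$ and $U_0''(0)=\varepsilon k_0>0$. In particular, the affine function $f:=(\alpha-L)g$ equals $\frac12a_{11}\varepsilon k_0>0$ at the threshold. We write $b_2$ for the threshold on the second axis.

### 2.2 Stopping and continuation region

We use two known results.

* $V$ is the $\alpha$-potential of $f\mathbf 1_{\mathcal S}$, and $f\ge0$ on $\mathcal S$ (Rozkosz, 2019; for the put, Christensen and Salminen, 2013). Hence $u\in C^1$ and $(L-\alpha)u=f\mathbf 1_{\{u>0\}}$ in the open orthant.
* For such an obstacle problem, consider a free boundary point at which $f>0$ and $\{u=0\}$ has positive density. Near this point the free boundary is analytic, and $u|_{\{u>0\}}$ extends analytically across it (Caffarelli, 1977; Kinderlehrer and Nirenberg, 1977).

**Lemma 2.1.** *Let $d\ge2$ and write $x'=(x_2,\dots,x_d)$.*

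*(a) $\mathcal C$ is connected, $\Gamma$ is a connected analytic hypersurface, and $u|_{\mathcal C}$ extends analytically across $\Gamma$.*

*(b) There is a continuous function $b$ on some cube $[0,\delta]^{d-1}$, with $b(0)=b_1$ and $\varepsilon b$ convex, such that $(x_1,x')\in\mathcal S$ if and only if $\varepsilon x_1\ge\varepsilon b(x')$.*

*(c) For small $\delta$, in logarithmic coordinates, $b$ is tame on $(0,\delta)^{d-1}$ and $u$ is tame on $\mathcal C\cap\{|y|<1,\ x'\in(0,\delta)^{d-1}\}$.*

*Proof.* The brackets in (2.1) lie in $[-1,0]$. Thus $u$ is convex, is $1$-Lipschitz in each variable, and does not increase when $x_i$ moves in the direction $g_i$.

In homogeneous coordinates $\mathcal S$ is a closed convex cone. If $g_i=1$, this cone contains $e_i+\delta e_j$ for every $j$ and all small $\delta\ge0$. This is clear when $g_j=1$, and follows from the one-dimensional solution when $g_j=-1$. So the cone contains a neighbourhood of $e_i$ in the orthant.

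(a) By monotonicity, in logarithmic coordinates $\mathcal S$ is the epigraph of a Lipschitz function in the direction $(g_1,\dots,g_d)$. This gives connectedness and positive density.

Suppose that $f$ vanishes at a point of $\Gamma$. The half-space $\{f<0\}$ touches that point, and in it $u>0$ and $(L-\alpha)u<0$. Hopf's lemma contradicts $\nabla u=0$ on $\Gamma$. Hence $f>0$ on $\Gamma$, and the regularity theorem applies.

(b) Define $\varepsilon b(x')=\inf\{\varepsilon x_1:(x_1,x')\in\mathcal S\}$. For small $x'$ the set is non-empty by the neighbourhood property. The infimum is finite because $g\ge0$ on $\mathcal S$. A finite lower semicontinuous convex function on a cube is continuous (Rockafellar, 1970, Theorem 10.2).

(c) We work in logarithmic coordinates. Convexity and continuity of $\varepsilon b$ give $x_i\partial b/\partial x_i\to0$ as $x'\to0$. So the unit normal $n$ of $\Gamma$ tends to the direction of $y$.

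Convexity of $u$ in $x$, together with the equation, bounds its second derivatives for $|y|\le2$ and small $x'$. Let $h$ be a derivative of $u-U_0$ of order at most two. It is bounded, and $(L-\alpha)h=O(|x'|)$ in $\mathcal C$. As $x'\to0$, it tends to zero on $\{y=-\varepsilon\}$ by interior estimates. It also tends to zero on $\Gamma$, where $u=|\nabla u|=0$ and the Hessian of $u$ is $2f\,n\otimes n/(n\cdot an)$. By the Feynman–Kac formula, $h\to0$ uniformly between these two surfaces.

In a fixed strip along $\Gamma$, the function $u$ is therefore $C^2$-close to $U_0$, and $\partial_y^2u$ is bounded below by a positive constant. Take the Legendre transform of $u$ in $y$, as in Kinderlehrer and Nirenberg (1977). It solves a smooth elliptic equation with zero data on a flat boundary, and it is $C^2$-close to a fixed smooth function.

Its tangential derivatives thus solve linear Dirichlet problems whose leading coefficients are uniformly close to fixed continuous functions. The $W^{2,p}$ estimates give a uniform $C^{2,1/2}$ bound, and the Schauder estimates bound all higher derivatives. Transforming back, and using interior estimates away from $\Gamma$, proves (c). ∎

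**Lemma 2.2.** *Let $d\ge2$. Suppose that $V$ is differentially algebraic on an open subset of $\mathcal C$, or that an open part of $\Gamma$ is the graph of a differentially algebraic function. Then $x_2\mapsto b(x_2,0,\dots,0)$ is differentially algebraic on $(0,\delta)$.*

*Proof.* In the first case, the property holds on all of $\mathcal C$ and for the extension of $u$ across $\Gamma$. The function $b$ solves $\partial u/\partial x_1=0$, with $\partial^2u/\partial x_1^2\neq0$. So $b$ is differentially algebraic on $(0,\delta)^{d-1}$.

In the second case, the derivatives of the graph function extend to meromorphic functions on the connected manifold $\Gamma$. By the chain rule, the field they generate with the coordinates does not depend on the choice of dependent coordinate or of numéraire. So $b$ is again differentially algebraic.

Hence $b$ and finitely many of its $x_2$-derivatives satisfy a non-trivial polynomial relation with constant coefficients. By Lemma 2.1(b) and (c), these derivatives converge as $(x_3,\dots,x_d)\to0$, and the relation passes to the limit. ∎

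The function $b(\cdot,0,\dots,0)$ is the boundary of the problem with two assets. **From now on $d=2$.**

## 3. The formal solution at an axis

We use the coordinates $y=\log(x_1/b_1)$ and $t=-\log(x_2/b_2)$, and write $D=-\partial_t$. Then $L-\alpha=\Psi(\partial_y,D)$, where
$$\Psi(k,\lambda)=\tfrac12a_{11}k^2+a_{12}k\lambda+\tfrac12a_{22}\lambda^2+\mu_1k+\mu_2\lambda-\alpha .$$
The real zeros of $\Psi$ form an ellipse that encloses $(0,0)$, $(1,0)$ and $(0,1)$. Let $[\gamma',\gamma]$ be its projection on the $\lambda$-axis, so that $\gamma'<0$ and $\gamma>1$. The roots in $k$ are
$$k^\pm(\lambda)=\ell(\lambda)\pm\sigma\sqrt{Q(\lambda)},\qquad Q(\lambda)=(\gamma-\lambda)(\lambda-\gamma'),$$
with $\ell(\lambda)=-(a_{12}\lambda+\mu_1)/a_{11}$ and $\sigma=\sqrt{\det a}/a_{11}$.

We take the principal square root, which is holomorphic off $(-\infty,\gamma']\cup[\gamma,\infty)$. Since $\operatorname{Re}Q(\lambda)\ge Q(\operatorname{Re}\lambda)$,
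$$\operatorname{Re}\sqrt{Q(\lambda)}\ \ge\ \operatorname{Re}\sqrt{Q(\operatorname{Re}\lambda)}.\tag{3.1}$$
For real $\lambda\ge0$ put $k_\lambda=k^\varepsilon(\lambda+i0)$. This number is real exactly when $\lambda\le\gamma$, and $\varepsilon k_1>0$.

For large $t$ the boundary is a graph $y=\beta(t)$, where $\beta$ is tame and, by monotonicity, $\beta\le0$. Moreover,
$$\beta(t)=O(e^{-t/2}).\tag{3.2}$$
For the put this follows from the concavity of $b$. For the call it follows from $0=u(b,x_2)\ge u(b,0)-x_2\ge c(b_1-b)^2-x_2$.

Let $\mathbb F$ be the ring of formal series $\sum c_\lambda x^\lambda$ with complex coefficients and real exponents $\lambda\ge0$, finitely many below each bound. The symbol $x$ now stands for $e^{-t}$, so that $Dx^\lambda=\lambda x^\lambda$. We write $[x^\lambda]$ for the coefficient of $x^\lambda$.

**Proposition 3.1.** *There are a finitely generated additive monoid $\Sigma\subset\{0\}\cup[1,\infty)$ and series*
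$$\bar\beta=\sum_{\lambda\in\Sigma,\ \lambda\ge1}\beta_\lambda x^\lambda,\qquad U(y)=\sum_{\lambda\in\Sigma}x^\lambda U_\lambda(y)$$
*with the following properties.*

*(a) $U_0$ is given by (2.2), $U_1=\varepsilon b_2(e^{k_1y}-1)$, and $\beta_1=-b_2k_1/k_0\ne0$.*

*(b) For $1<\lambda<\gamma$, $U_\lambda$ is a linear combination of $e^{k^\pm(\lambda)y}$. For $\lambda\ge\gamma$, $U_\lambda=c_\lambda e^{k_\lambda y}$ for some constant $c_\lambda$.*

*(c) Continuous fit and smooth fit hold: $U(\bar\beta)=\partial_yU(\bar\beta)=0$.*

*(d) If $P$ is a polynomial with $P(\beta,D\beta,\dots,D^n\beta)=0$, then $P(\bar\beta,D\bar\beta,\dots,D^n\bar\beta)=0$.*

The proof needs four lemmas.

### 3.1 An algebra of expansions

Let $\mathcal H$ consist of the functions $E=E_1+E_0$ on right half-planes such that:

* $E_1=\sum c_\lambda e^{-\lambda t}$ is a finite sum with real $\lambda\ge0$, called the *principal part*;
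* $E_0$ is holomorphic, $e^{\gamma t}E_0$ is bounded, and $E_0(t+i\omega)\to0$ as $\omega\to+\infty$ for each $t$.

This is an algebra. It is stable under $D$ by Cauchy's formula.

For $0<N\le\infty$, let $\mathcal A_N$ consist of the tame functions $h$ on half-lines $t>T$ with the following property: for each $M<N$ there is $E\in\mathcal H$ with $h-E=O(e^{-Mt})$. By interpolation, every derivative of $h-E$ is then $O(e^{-M't})$ for all $M'<M$. So $\mathcal A_N$ is an algebra stable under $D$.

The identity $hh'-EE'=(h-E)h'+E(h'-E')$ shows that, for $N\ge\frac12$,
$$h,h'\in\mathcal A_N,\quad h,h'=O(e^{-t/4})\quad\Longrightarrow\quad hh'\in\mathcal A_{N+1/4}.\tag{3.3}$$

**Lemma 3.2.** *There is an algebra homomorphism $\pi:\mathcal A_\infty\to\mathbb F$, commuting with $D$, such that $\pi(h)$ agrees below the exponent $M$ with the principal part of $E$ whenever $h-E=O(e^{-Mt})$.*

*Proof.* It suffices to show that if $E\in\mathcal H$ is $O(e^{-Mt})$ on the real axis, then $c_\lambda=0$ for $\lambda<M$.

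The function $e^{Mt}E$ is of exponential type in the quadrant $\operatorname{Re}t\ge T$, $\operatorname{Im}t\ge0$, and is bounded on both sides of it. By Phragmén–Lindelöf it is bounded in the quadrant. For real $t$, the mean value of $e^{i\lambda\omega}E(t+i\omega)$ over $\omega>0$ is $c_\lambda e^{-\lambda t}$. Hence $|c_\lambda|e^{-\lambda t}\le Ce^{-Mt}$ for all large $t$. ∎

We write $\hat h(\lambda)=\int_{\mathbb R}e^{\lambda t}h(t)\,dt$.

**Lemma 3.3.** *Let $\eta<\min(M,\gamma)$ and $M\neq\gamma$. Let $\Phi$ be holomorphic on the strip $\eta\le\operatorname{Re}\lambda\le M$, except on $[\gamma,\infty)$ and at finitely many interior simple poles in $[0,\gamma)$. Suppose that $\Phi=O(|\lambda|^{-2})$ at infinity, that $\Phi=O(|\lambda-\gamma|^{-1/2})$ near $\gamma$, and that $\Phi$ is continuous up to each side of $(\gamma,M]$. Then*
$$\frac1{2\pi i}\int_{\operatorname{Re}\lambda=\eta}\Phi(\lambda)e^{-\lambda t}d\lambda=E(t)+O(e^{-Mt}),$$
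*where $E\in\mathcal H$ has principal part $-\sum\operatorname{Res}(\Phi e^{-\lambda t})$.*

*Proof.* Move the line of integration to $\operatorname{Re}\lambda=M$. If $M>\gamma$, the cut contributes $\int_\gamma^Me^{-\lambda t}h(\lambda)d\lambda$ with $h$ integrable. By the Riemann–Lebesgue lemma, this belongs to $\mathcal H$ and has principal part zero. ∎

### 3.2 The operator of the half-plane

Put $\theta=(\gamma+\gamma')/2$, $m=(\gamma-\gamma')/2$, and
$$J(s)=\frac{e^{-\theta s}}\pi\int_m^\infty e^{-\xi|s|}\frac{\sqrt{\xi^2-m^2}}{\xi^2}\,d\xi .$$
For $\gamma'<\operatorname{Re}\lambda<\gamma$, the substitution $z^2=\xi^2-m^2$ gives
$$\hat J(\lambda)=\frac2\pi\int_0^\infty\frac{z^2\,dz}{(z^2+m^2)(z^2+Q(\lambda))}=\frac1{m+\sqrt{Q(\lambda)}}.$$
In particular $J$ is integrable. Since $(\lambda-\theta)^2=m^2-Q(\lambda)$, the operators
$$\Lambda^\pm h=\ell(D)h\pm\sigma\big(mh-(D-\theta)^2(J*h)\big)$$
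have symbols $k^\pm(\lambda)$. They preserve the tame functions on $\mathbb R$.

**Lemma 3.4.** *If $h$ is tame on $\mathbb R$ and $h\in\mathcal A_N$, then $\Lambda^\varepsilon h\in\mathcal A_N$. If $N=\infty$, then $[x^\lambda]\pi(\Lambda^\varepsilon h)=k_\lambda[x^\lambda]\pi(h)$.*

*Proof.* Fix $0<M<N$ with $M\neq\gamma$. Write $h=\chi E+r$, where $E\in\mathcal H$, the smooth cut-off $\chi$ equals $1$ for large $t$, and all derivatives of $r$ are $O(e^{-M't})$ for some $M'>M$. We treat three types of terms.

*The remainder.* The transform $\hat r$ is holomorphic for $0<\operatorname{Re}\lambda<M'$ and decreases rapidly on vertical lines. Lemma 3.3, applied to $k^\varepsilon\hat r$, approximates $\Lambda^\varepsilon r$ up to $O(e^{-Mt})$ with principal part zero.

*Exponentials with $\lambda_0<\gamma$.* The transform of $\chi e^{-\lambda_0t}$ is $\widehat{\chi'}(\lambda-\lambda_0)/(\lambda_0-\lambda)$. Lemma 3.3 gives the principal part $k_{\lambda_0}e^{-\lambda_0t}$.

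*Terms with $e^{\gamma t}E$ bounded.* Rotate the ray of integration in the definition of $J$ to $\arg(\xi-m)=-\arg s$. This continues $J$ from $s>0$ to $\operatorname{Re}s\ge0$, with
$$|J(s)|\le Ce^{-\gamma\operatorname{Re}s}\min\big(|s|^{-1/2},|s|^{-3/2}\big).\tag{3.4}$$
By (3.4), the convolution of $J$ with a bounded function of compact support belongs to $\mathcal H$ and has principal part zero. So we can replace $\chi$ by $\mathbf 1_{(T,\infty)}$. The convolution then has the holomorphic continuation
$$\Big(\int_{-\infty}^0+\int_0^{i\omega}+\int_{i\omega}^{t-T}\Big)J(s)E(t-s)\,ds,\qquad\omega=\operatorname{Im}t,$$
where the first integral uses the original real kernel.

Each integral is $O(e^{-\gamma\operatorname{Re}t})$, and the third tends to zero as $\omega\to+\infty$. If $E$ has principal part zero, so do the other two, by dominated convergence. If $E=e^{-\lambda t}$ with $\lambda\ge\gamma$, their sum is $e^{-\lambda t}(I(\lambda)+o(1))$, where
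$$I(\lambda)=\Big(\int_{-\infty}^0+\int_0^{i\infty}\Big)J(s)e^{\lambda s}ds .$$
This function is continuous on the closed first quadrant and holomorphic inside it. Rotating the second ray back to the real axis shows that $I=\hat J$ for $\operatorname{Re}\lambda<\gamma$. Hence $I(\lambda)=\hat J(\lambda+i0)$ for $\lambda\ge\gamma$, and the definition of $\Lambda^\varepsilon$ gives the factor $k_\lambda$. ∎

### 3.3 The relation between the Cauchy data

We next define a tame function $W$ that agrees with $V$ near the boundary for large $t$. We shall write
$$w(t)=W(0,t),\qquad v(t)=\partial_yW(0,t),\qquad\rho=v-\Lambda^\varepsilon w .$$

*The put.* Here $\{y>0\}\subset\mathcal C$ and $V$ is bounded. Take $W=V$ on the closure of $\mathcal C$. By Lemma 2.1 and interior estimates, it is tame on $\{y\ge0\}$.

The bounded function $Z=(\partial_y-\Lambda^-)V$ solves $\partial_yZ=\Lambda^+Z$ for $y>0$. By (3.1), $\operatorname{Re}k^+\ge k^+(0)>0$ on the imaginary axis. Therefore $Z(0,\cdot)=e^{-y\Lambda^+}Z(y,\cdot)\to0$ as $y\to\infty$, in the sense of tempered distributions. Thus $\rho=0$.

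*The call.* Here $\mathcal C$ lies in the quadrant $\{y<0,\ t>0\}$. Outside a compact set, it misses only two slivers of exponentially decreasing width along the sides, by (3.2) and its analogue at the other axis.

Extend $V$ tamely from $\mathcal C$ across both slivers, by flattening the boundary and applying the extension operator of Seeley (1964). Then multiply by a smooth function that vanishes on a large bounded set and equals $1$ outside a larger one. This gives a tame function $W$ on the closed quadrant, vanishing near the corner. We extend $w$ and $v$ by zero to $t<0$.

Outside a compact set, $\phi:=\Psi(\partial_y,D)W$ is supported in the slivers and vanishes to infinite order on $\Gamma$. So $\phi$ and its derivatives decrease faster than every exponential.

A tilde will denote the object obtained by interchanging the assets. Thus $\tilde w(z)=W(-z,0)$ and $\tilde v(z)=DW(-z,0)$, and $\tilde\gamma$ is the largest value of $k$ on the ellipse. For real $\lambda$ put $\kappa(\lambda)=\operatorname{Re}k^-(\lambda)$.

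**Lemma 3.5.** *Consider the call. Suppose that $\tilde w,\tilde v\in\tilde{\mathcal A}_{\tilde N}$ and that $\kappa<\tilde N$ on $[0,N)$. Then $\rho\in\mathcal A_N$, and the principal parts can be chosen with all exponents in $(1,\gamma)$.*

*Proof.* Let $\mathcal L\phi=\iint e^{-ky+\lambda t}\phi\,dy\,dt$, the integral being over the quadrant. This is an entire function of $(k,\lambda)$. If $\Psi(k,\lambda)=0$ and $k,\lambda$ have negative real parts, integration by parts gives
$$\mathcal L\phi=\tfrac{a_{11}}2\hat v(\lambda)+\big(\tfrac{a_{11}}2k+a_{12}\lambda+\mu_1\big)\hat w(\lambda)+K(k,\lambda),$$
where
$$K(k,\lambda)=\tfrac{a_{22}}2\hat{\tilde v}(k)+\big(\tfrac{a_{22}}2\lambda+a_{12}k+\mu_2\big)\hat{\tilde w}(k).$$
Take $k=k^-(\lambda)$ on a line $\operatorname{Re}\lambda=\eta$, with $\eta<0$ close to zero. The factor of $\hat w$ is then $-\frac12a_{11}k^+(\lambda)$, so
$$\hat\rho(\lambda)=\tfrac2{a_{11}}\,(\mathcal L\phi-K)\big(k^-(\lambda),\lambda\big).\tag{3.5}$$
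We check the hypotheses of Lemma 3.3 on $\eta\le\operatorname{Re}\lambda\le M$, for $M<N$ different from $\gamma$ and from the poles.

The transforms of $\tilde w$ and $\tilde v$ are meromorphic in $\{\operatorname{Re}k<\tilde N\}\setminus[\tilde\gamma,\infty)$, with only simple poles, all in $[0,\tilde\gamma)$. To see this for a term with $e^{\tilde\gamma z}E(z)$ bounded, rotate the ray of integration within the right half-plane. By (3.1), $\operatorname{Re}k^-(\lambda)\le\kappa(\operatorname{Re}\lambda)<\tilde N$ in our strip. Apart from the cut, singularities can therefore occur only where $k^-(\lambda)$ is real and non-negative.

This cannot happen at a non-real $\lambda$. Indeed, suppose that $k=k^-(\lambda)$ is real, and let $\psi(k)=\min_{s\in\mathbb R}\Psi(k,s)$. Since $\Psi(k,\cdot)$ has non-real roots, $\psi(k)>0$ and the minimum is attained at $\operatorname{Re}\lambda$. Thus $\psi'(k)=\operatorname{Re}\partial_k\Psi(k,\lambda)<0$. As $\psi$ is convex and $\psi(0)<0$, it follows that $k<0$.

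On both sides of $(\gamma,\infty)$, $k^-$ is non-real. On $[\eta,\gamma]$ it is convex and smaller than $\tilde\gamma$, and on $[\eta,1]$ it is negative. So each pole in $k$ produces at most one singularity of (3.5). This is either a simple pole in $(1,\gamma)$, or a singularity $O(|\lambda-\gamma|^{-1/2})$ at $\gamma$.

Finally, $\operatorname{Re}k^-(\lambda)\le C-\sigma|\operatorname{Im}\lambda|$ in the strip. Since $\tilde w$ and $\tilde v$ vanish near zero, $K$ decreases exponentially. Split $\phi$ into a part supported in $y\le-1$ and a part supported in $t\ge1$. The transform of the first decreases exponentially. That of the second decreases rapidly, by integration by parts in $t$. Lemma 3.3 now applies. ∎

### 3.4 Proof of Proposition 3.1

Put $u_l(t)=\partial_y^l(W-g)(0,t)$. Taylor's formula and the two fit conditions at $y=\beta(t)$ give, for every $n$,
$$\sum_{l<n}u_l\frac{\beta^l}{l!}=O(e^{-nt/2}),\qquad\sum_{l<n}u_{l+1}\frac{\beta^l}{l!}=O(e^{-nt/2}).\tag{3.6}$$
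In particular $u_0,u_1=O(e^{-t/2})$, so $\beta,w,v\in\mathcal A_{1/2}$.

The equation $\Psi(\partial_y,D)(W-g)=f$ holds on $y=0$, with all its derivatives, up to errors smaller than every exponential. It expresses each $u_l$ through $u_0$, $u_1$, their derivatives, $1$ and $e^{-t}$. Hence $w,v\in\mathcal A_N$ implies $u_l\in\mathcal A_N$ for all $l$. It also gives $u_2=\varepsilon k_0+O(e^{-t/4})$.

*Step 1: $\beta,w,v\in\mathcal A_\infty$.* Let $N$ be the largest index with $\beta,w,v\in\mathcal A_N$, and suppose that $N<\infty$.

Assume first that $\rho\in\mathcal A_{N'}$ for some $N'\in(N,N+\frac14]$. By (3.3) and the first relation in (3.6),
$$u_0=-\beta\,(u_1+u_2\beta/2+\cdots)\in\mathcal A_{N'}.$$
Lemma 3.4 gives $v=\Lambda^\varepsilon w+\rho\in\mathcal A_{N'}$. The second relation in (3.6) then gives
$$\varepsilon k_0\beta=-u_1-\beta\,(u_2-\varepsilon k_0+u_3\beta/2+\cdots)\in\mathcal A_{N'}.$$
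This contradicts the choice of $N$, and settles the put.

For the call, let $\tilde N$ be the corresponding index at the other axis. By Lemma 3.5, we have the same contradiction unless $\kappa(\lambda)\ge\tilde N$ for some $\lambda\in[0,N]$. In that case $\tilde N<\infty$, so by symmetry $\tilde\kappa(k)\ge N$ for some $k\in[0,\tilde N]$.

Thus $0\le k\le\kappa(\lambda)$ and $0\le\lambda\le\tilde\kappa(k)$. At the point $(k,\lambda)$ these inequalities give $\Psi\ge0$, $\partial_k\Psi\le0$ and $\partial_\lambda\Psi\le0$. By convexity,
$$-\alpha=\Psi(0,0)\ge\Psi-k\,\partial_k\Psi-\lambda\,\partial_\lambda\Psi\ge0,$$
which is false. So $N=\infty$, and likewise $\tilde N=\infty$.

*Step 2: the series.* Define
$$\bar\beta=\pi(\beta),\qquad U(y)=\sum_l\pi(u_l)\,y^l/l! .$$
Lemma 3.2 gives (d), and (3.6) gives (c).

Write $U+g=\sum x^\lambda V_\lambda(y)$, where $g=\varepsilon(b_1e^y+b_2x-1)$. The equation for $W$ gives $\Psi(\partial_y,\lambda)V_\lambda=0$. Lemmas 3.4 and 3.5 give $V_\lambda'(0)=k_\lambda V_\lambda(0)$ for $\lambda\notin(1,\gamma)$, so these $V_\lambda$ are multiples of $e^{k_\lambda y}$. This proves (b). Since $\beta,u_0,u_1\to0$, the series $\bar\beta$ has no constant term and $U_0$ is given by (2.2).

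For $\lambda>0$, the coefficients of $x^\lambda$ in (c) read
$$U_\lambda(0)=A_\lambda,\qquad U_\lambda'(0)+\varepsilon k_0\beta_\lambda=B_\lambda .\tag{3.7}$$
Here $A_\lambda$ and $B_\lambda$ are finite sums of terms
$$-\frac1{j!}\,U_\mu^{(l)}(0)\,\beta_{\lambda_1}\cdots\beta_{\lambda_j},\qquad\mu+\lambda_1+\dots+\lambda_j=\lambda,\qquad \mu,\lambda_i<\lambda .$$

Let $\lambda$ be the least positive exponent occurring in $U$ or $\bar\beta$. Then $A_\lambda=B_\lambda=0$. If $\lambda<1$, then $U_\lambda$ is a single exponential, and (3.7) gives $U_\lambda=0$ and $\beta_\lambda=0$, a contradiction. So no exponent lies in $(0,1)$, and (3.7) with $\lambda=1$ gives (a).

Finally, let $\Sigma$ be generated by the exponents below $\gamma$ that occur. If some exponent lay outside $\Sigma$, the least one would have $A_\lambda=B_\lambda=0$, and hence $c_\lambda=\beta_\lambda=0$. So all exponents lie in $\Sigma$. ∎

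## 4. The coefficients of the formal solution

**Proposition 4.1.** *The numbers $\beta_\lambda$ do not all belong to a finitely generated subfield of $\mathbb C$.*

We first prove two lemmas.

**Lemma 4.2.** *There is $\lambda>\gamma$ with $c_\lambda\ne0$.*

*Proof.* Otherwise $U$ is a finite sum of monomials $e^{ky}x^\lambda$ with $(k,\lambda)\in\mathbb R^2$. Their exponents generate a free abelian group $G$, with a basis $(k^{(j)},\lambda^{(j)})$, $j=1,\dots,r$. So $U$ belongs to the Laurent polynomial ring $\mathbb C[G]$. Substituting $y=\bar\beta$ maps this ring to the fraction field $\mathbb K$ of $\mathbb F$.

We use Theorem 3 of Ax (1971). Consider a differential field with field of constants $\mathbb C$. Suppose that $De_j/e_j=Dz_j$ for $j=1,\dots,r$, and that the $z_j$ are $\mathbb Q$-linearly independent modulo $\mathbb C$. Then $\mathbb C(z_1,e_1,\dots,z_r,e_r)$ has transcendence degree at least $r+1$ over $\mathbb C$.

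Apply this in $\mathbb K(t)$, with $Dt=-1$, to
$$z_j=k^{(j)}\bar\beta-\lambda^{(j)}t,\qquad e_j=e^{k^{(j)}\bar\beta}x^{\lambda^{(j)}}.$$
The independence holds because $\bar\beta$ is not constant. The $z_j$ lie in $\mathbb C(\bar\beta,t)$, so the $e_j$ generate a field of transcendence degree at least $r-1$. The kernel of the substitution contains $U\neq0$. It is therefore a prime ideal of height one, generated by an irreducible $P$.

The monomials of $P$ cannot all have the same $k$, or all the same $\lambda$, because such a $P$ would not vanish at $y=\bar\beta$. It follows that $P$ does not divide $\partial_yP$. Indeed, by comparison of Newton polygons the quotient would be constant, and then all the $k$ would agree. Since $P$ divides both $U$ and $\partial_yU$, we conclude that $P^2$ divides $U$.

As $s$ runs over $\mathbb R$, the maximum of $\varepsilon k+s\lambda$ over the exponents of $P$ moves from the smallest $\lambda$ to the largest. For some $s$ it is attained at least twice. The leading part of $U$ for this linear form is then divisible by the square of a non-monomial. Binomials are square-free, so this leading part has at least three terms.

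By Proposition 3.1(a), $U$ contains the exponents $(k_0,0)$ and $(k_1,1)$, and
$$\varepsilon k_0>\max(0,\varepsilon),\qquad\varepsilon k_1>0 .$$
So none of $(0,0)$, $(1,0)$, $(0,1)$ is a leading exponent. All other exponents of $U$ lie on the ellipse $\Psi=0$. We have found three collinear points on an ellipse, which is impossible. ∎

We write $z^*$ for the complex conjugate of $z$.

**Lemma 4.3.** *Let $F\subset\mathbb C$ be a finitely generated field that contains $i$ and is stable under conjugation. Let $Z\subset F\setminus\{0\}$ be finite, and let $Q_1,\dots,Q_r$ be quadratic polynomials over $F$ with non-zero discriminants. Then there are infinitely many primes $p$ such that:*

*(a) no $Q_j(p)$ is a square in $F$;*

*(b) there is a valuation ring $\mathcal O$ of $\mathbb C$, with maximal ideal $\mathfrak m\ni p$, in which every $z\in Z$ is a unit and satisfies $z^p\equiv z^*\pmod{\mathfrak m}$.*

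*Proof.* Choose a finitely generated ring $R$, stable under conjugation, with fraction field $F$. We require that it contain $i$, $\frac12$ and the coefficients of the $Q_j$. We also require that the elements of $Z$, and the leading coefficients and discriminants of the $Q_j$, be units of $R$. The integral closure of $R$ is again finitely generated, so we may assume that $R$ is integrally closed.

We have $R=R_0\oplus iR_0$, where $R_0=R\cap\mathbb R$ is finitely generated. The generators of $R_0$ are a real solution of finitely many defining equations over $\mathbb Z$. By Tarski's principle, these equations have a real algebraic solution. This gives a homomorphism from $R$ to a Galois number field $E\subset\mathbb C$ that commutes with conjugation. It can be reduced modulo all but finitely many primes of $E$.

Choose distinct large primes $p_1,\dots,p_r$ that split completely in $E$. They give homomorphisms $R\to\mathbb Z/p_j$. The image of $Q_j$ is a separable quadratic, so it takes non-square values at no fewer than $(p_j-3)/2$ residues. Let $n_j\ne0$ be one of them. If $n\equiv n_j\pmod{p_j}$, then $Q_j(n)$ is not a square in $R$, and hence not in $F$.

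The field $E$ is linearly disjoint from the cyclotomic field of order $p_1\cdots p_r$, since the $p_j$ are unramified in $E$. By Chebotarev's theorem, there are infinitely many primes $p$ with $p\equiv n_j\pmod{p_j}$ for all $j$, and with a prime $\mathfrak p$ of $E$ above $p$ whose Frobenius element is complex conjugation. These primes satisfy (a).

Localize $R$ at the kernel of its reduction modulo $\mathfrak p$. By Chevalley's extension theorem, some valuation ring of $\mathbb C$ dominates this local ring. It satisfies (b). ∎

*Proof of Proposition 4.1.* By Lemma 4.2, there is a least $\nu>\gamma$ with $c_\nu\ne0$. Then $k_\nu$ is not real, while all exponentials in $U_\lambda$ with $\lambda<\nu$ have real exponents.

Let $Z$ consist of the non-zero numbers among:

* the generators of $\Sigma$, the coefficients of $\Psi$ and $Q$, and $\sigma$;
* the numbers $\beta_\lambda$, and the coefficients and exponents of $U_\lambda$, for $\lambda\le\nu$;
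* the difference $k_\nu^*-k_\nu$.

Suppose that all $\beta_\lambda$ lie in a finitely generated field $F$. Enlarge $F$ so that it contains $Z$ and $i$ and is stable under conjugation. By induction in (3.7), $c_\lambda\in F$ and $k_\lambda c_\lambda\in F$ for every $\lambda>\nu$. Therefore, for $\lambda\in\Sigma$ with $\lambda>\nu$,
$$c_\lambda\ne0\quad\Longrightarrow\quad Q(\lambda)\text{ is a square in }F.\tag{4.1}$$

Apply Lemma 4.3 to the polynomials $n\mapsto Q(n+\nu-\delta)$, for $\delta$ in the finite set $\Sigma\cap[0,\nu]$. Take $p>\nu$ so large that $p\lambda>p+\nu$ for all $\lambda\in\Sigma$ with $\lambda>1$. By (4.1),
$$U_\lambda=0\quad\text{whenever }\lambda\ge p\text{ and }p+\nu-\lambda\in\Sigma.\tag{4.2}$$

For $\lambda\in\Sigma$, the root $k_\lambda$ is integral over $\mathcal O$, so it lies in $\mathcal O$. For $\lambda<p$, the factorials in (3.7) are units. By induction, $\beta_\lambda$ and all $U^{(l)}_\lambda(0)$ belong to $\mathcal O$ when $\lambda<p$.

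Let $\zeta=\sum_{\lambda<p}\beta_\lambda x^\lambda$. Then $\bar\beta-\zeta=O(x^p)$, and the two fit conditions give $U(\zeta)=O(x^{2p})$. Hence
$$[x^{p+\nu}]\sum_{\lambda,l}x^\lambda U_\lambda^{(l)}(0)\frac{\zeta^l}{l!}=0.\tag{4.3}$$
By (4.2), only terms with $\lambda<p$ contribute. They have $l\le p+\nu<2p$.

Multiply (4.3) by $p$ and reduce modulo $\mathfrak m$. The terms with $l<p$ vanish. For $l=p+j$, Wilson's theorem gives $p/(p+j)!\equiv-1/j!$. Moreover $\zeta^p\equiv\sum\beta_\lambda^px^{p\lambda}$, and only the term $\beta_1^px^p$ has exponent at most $p+\nu$. Since $\beta_1$ is a unit,
$$[x^\nu]\sum_{\lambda\le\nu,\ j\le\nu}x^\lambda U_\lambda^{(p+j)}(0)\frac{\zeta^j}{j!}\equiv0.\tag{4.4}$$
By smooth fit, the same expression with $U^{(1+j)}_\lambda$ in place of $U_\lambda^{(p+j)}$ is zero. Subtract it from (4.4).

A term $ce^{ky}$ of $U_\lambda$ enters the difference through $ck^j(k^p-k)\equiv ck^j(k^*-k)$. This vanishes for $\lambda<\nu$, where $k$ is real. For $\lambda=\nu$ there is a single exponential, and only $j=0$ contributes. We are left with
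$$c_\nu(k_\nu^*-k_\nu)\equiv0\pmod{\mathfrak m}.$$
Both factors are units, which is a contradiction. ∎

*Proof of Theorem 1.2.* For $d=1$, $V$ is a multiple of a power in $\mathcal C$. Let $d\ge2$. Lemma 2.1 shows that $\Gamma$ is connected and analytic.

Suppose that $V$, or a piece of $\Gamma$, is differentially algebraic. By Lemma 2.2, so is the function $\beta$ of the problem with two assets. By Proposition 3.1(d), there is a non-zero polynomial $P$ with
$$P(\bar\beta,D\bar\beta,\dots,D^n\bar\beta)=0 .$$
We use the classical argument of Hurwitz. Take $P$ of least total degree. Then the series $P_j=\partial_jP(\bar\beta,\dots,D^n\bar\beta)$, $j=0,\dots,n$, are not all zero. Let $e$ be the least exponent occurring in them, and consider the non-zero polynomial
$$I(\lambda)=\sum_j\lambda^j[x^e]P_j .$$
For $\lambda>e$ put $\zeta=\sum_{\mu<\lambda}\beta_\mu x^\mu$. Taylor's formula at $\bar\beta$ has a remainder $O(x^{2\lambda})$, and gives
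$$[x^{\lambda+e}]\,P(\zeta,D\zeta,\dots,D^n\zeta)=-I(\lambda)\beta_\lambda .$$
For all large $\lambda$, the number $\beta_\lambda$ thus lies in the field generated by the earlier coefficients, the generators of $\Sigma$, and the coefficients of $P$ and $I$. So all $\beta_\lambda$ lie in a finitely generated field, contradicting Proposition 4.1. ∎

## 5. Examples

**Example 5.1 (Index options and investment).** Theorem 1.2 applies to the perpetual put $(K-\sum x_i)^+$ and the perpetual call $(\sum x_i-K)^+$ on two or more assets, and to the spread $(x_1-x_2-K)^+$ with $K>0$. The put is equivalent to the problem of Olsen and Stensland and of Hu and Øksendal. The call with $d=2$ is the problem of Compernolle et al. and of Dammann and Ferrari. The exchange of two baskets, studied by Nishide and Rogers, has a closed form exactly when each basket holds a single asset.

**Example 5.2 (The first terms of the boundary).** Let $d=2$. Since $\beta\in\mathcal A_\infty$,
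$$\beta(t)=\sum_{\lambda<\gamma}\beta_\lambda e^{-\lambda t}+O(e^{-\gamma t}).$$
For both the put and the call, this gives $b'(0)=-k_1/(k_0-1)$. For the put, $\rho=0$, so all exponents are integers and (3.7) determines every coefficient. If $\gamma>2$, it gives
$$b(x_2)=\frac{k_0}{k_0-1}\Big(1-\frac{k_1}{k_0}\,x_2-\frac{k_1^2\,(k_0-2k_1+k_2)}{2k_0^2}\,x_2^2\Big)+o(x_2^2).$$

**Remark 5.3 (On the hypotheses).** Some non-degeneracy is necessary. If $X^2/X^1$ is constant, the boundary is a straight line. In that case $k_\lambda=k_0-\lambda$, and no new square roots appear.

For the basket put, the proof uses only $\alpha>0$, $q_i\ge0$ and $k_1<0$. When $q_2=0$, the last condition reads $\mu_1+a_{12}>0$. So the theorem also holds for assets without dividends, provided that $\alpha>a_{ii}/2-a_{ij}$ for some $i\ne j$. The remaining cases with zero yields are not treated here.

## References

Adkins, R. and Paxson, D. (2011). Renewing assets with uncertain revenues and operating costs. *J. Financ. Quant. Anal.* 46.

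Ax, J. (1971). On Schanuel's conjectures. *Ann. of Math.* 93.

Bousquet-Mélou, M., Elvey Price, A., Franceschi, S., Hardouin, C. and Raschel, K. (2021). On the stationary distribution of reflected Brownian motion in a wedge: differential properties. arXiv:2101.01562.

Caffarelli, L. A. (1977). The regularity of free boundaries in higher dimensions. *Acta Math.* 139.

Christensen, S., Crocce, F., Mordecki, E. and Salminen, P. (2019). On optimal stopping of multidimensional diffusions. *Stochastic Process. Appl.* 129.

Christensen, S. and Irle, A. (2011). A harmonic function technique for the optimal stopping of diffusions. *Stochastics* 83.

Christensen, S. and Irle, A. (2017). The monotone case approach for the solution of certain multidimensional optimal stopping problems. arXiv:1705.01763.

Christensen, S. and Salminen, P. (2013). Riesz representation and optimal stopping with two case studies. arXiv:1309.2469.

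Compernolle, T., Huisman, K., Kort, P., Lavrutich, M., Nunes, C. and Thijssen, J. (2021). Investment decisions with two-factor uncertainty. *J. Risk Financ. Manag.* 14, 534.

Crocce, F. (2012). *Optimal Stopping for Strong Markov Processes.* Doctoral thesis, Universidad de la República. arXiv:1405.7539.

Dammann, F. and Ferrari, G. (2021). On an irreversible investment problem with two-factor uncertainty. arXiv:2103.08258.

Fayolle, G., Iasnogorodski, R. and Malyshev, V. (1999). *Random Walks in the Quarter-Plane.* Springer.

Gerber, H. U. and Shiu, E. S. W. (1996). Martingale approach to pricing perpetual American options on two stocks. *Math. Finance* 6.

Hu, Y. and Øksendal, B. (1998). Optimal time to invest when the price processes are geometric Brownian motions. *Finance Stoch.* 2.

Katz, N. M. (1972). Algebraic solutions of differential equations ($p$-curvature and the Hodge filtration). *Invent. Math.* 18.

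Kinderlehrer, D. and Nirenberg, L. (1977). Regularity in free boundary problems. *Ann. Scuola Norm. Sup. Pisa* (4) 4.

Lange, R.-J., Ralph, D. and Støre, K. (2020). Real-option valuation in multiple dimensions using Poisson optional stopping times. *J. Financ. Quant. Anal.* 55.

McDonald, R. and Siegel, D. (1986). The value of waiting to invest. *Quart. J. Econ.* 101.

McKean, H. P. (1965). Appendix: A free boundary problem for the heat equation arising from a problem in mathematical economics. *Ind. Manag. Rev.* 6.

Merton, R. C. (1973). Theory of rational option pricing. *Bell J. Econ. Manag. Sci.* 4.

Nishide, K. and Rogers, L. C. G. (2011). Optimal time to exchange two baskets. *J. Appl. Probab.* 48.

Olsen, T. E. and Stensland, G. (1992). On optimal timing of investment when cost components are additive and follow geometric diffusions. *J. Econ. Dynam. Control* 16.

Ostrowski, A. (1920). Über Dirichletsche Reihen und algebraische Differentialgleichungen. *Math. Z.* 8.

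Ritt, J. F. and Gourin, E. (1927). An assemblage-theoretic proof of the existence of transcendentally transcendental functions. *Bull. Amer. Math. Soc.* 33.

Rockafellar, R. T. (1970). *Convex Analysis.* Princeton University Press.

Rozkosz, A. (2019). On perpetual American options in a multidimensional Black–Scholes model. arXiv:1901.00308.

Rubel, L. A. (1989). A survey of transcendentally transcendental functions. *Amer. Math. Monthly* 96.

Salminen, P. (1985). Optimal stopping of one-dimensional diffusions. *Math. Nachr.* 124.

Seeley, R. T. (1964). Extension of $C^\infty$ functions defined in a half space. *Proc. Amer. Math. Soc.* 15.
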